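\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algorithmic}
\usepackage{enumitem,xspace}
\usepackage[square]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\perfect}{\textnormal{\textsc{PerfectAlloc}}\xspace}
\newcommand{\pour}{\textnormal{\textsc{Pour}}\xspace}

\title{A Short Proof of Envy-Freeness for Mixed Goods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit the fair division of a cake together with a set of indivisible goods.
Bei, Li, Liu, Liu and Lu proved that $n$ agents with additive valuations always have an allocation that is \emph{envy-free for mixed goods (EFM)}, and that one can be found in polynomial time using $O(n^4)$ Robertson-Webb queries and $O(n^3)$ calls to a perfect allocation oracle.
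We give a short proof of this theorem, including all of its bounds.
Our algorithm adds cake to the unenvied bundles and closes these bundles one at a time, each when it is claimed by the holder of a bundle closed earlier.
The order of closing does the work of the addable sets in the original proof.
Fairness and termination both rest on the fact that envy is never created.
\end{abstract}

\section{Introduction}
Fair division asks how agents with different preferences should share a set of resources~\citep{Steinhaus48}.
What can be guaranteed depends on whether the resources can be cut.
A divisible resource, or \emph{cake}, always has an \emph{envy-free (EF)} division~\citep{Alon87}.
Indivisible goods may have none, but they always have an allocation that is \emph{envy-free up to one good (EF1)}~\citep{Lipton04,Budish11}.

An estate, among many other examples, may contain resources of both kinds.
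For this setting \citet{Bei21} introduced \emph{envy-freeness for mixed goods (EFM)}.
Under EFM a bundle may be envied only if it contains no cake, and then only up to one good.
Their main theorem says that EFM allocations always exist, and that they can be computed efficiently given an oracle that cuts cake into pieces which everyone considers equal.

Their algorithm starts from an EF1 allocation of the goods and alternates between adding cake and exchanging bundles.
Most of the proof concerns who should receive cake next.
The recipients must be chosen so that the process never gets stuck and ends after few steps.
To this end Bei et al.\ build a graph with envy edges and equality edges and study its \emph{maximal addable set}.
The purpose of this paper is to show that this structure can be dispensed with.

\subsection{Our Results}
In Section~\ref{sec:existence} we prove the main theorem of \citet[Theorem~3.6]{Bei21} by means of a simpler algorithm.\footnote{Statements of \citet{Bei21} are numbered as in the journal-length version on arXiv.}
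The model, the fairness notion and the oracle are unchanged.
The algorithm makes at most $n^3$ oracle calls and $3n^4$ queries.
With $m$ goods it runs in time $O(mn\log m+n^5)$, compared with $O(mn\log m+n^6)$ in the original analysis.

The idea is as follows.
At the start of a round we \emph{close} the envied bundles and pour cake evenly into all the others.
When the holder of a closed bundle finds an open bundle as good as her own, she \emph{claims} it, and it closes too.
After at most $n$ pours, either the cake is gone or every bundle is closed.
If no envy has disappeared by then, each envied bundle is claimed by an agent who envies it.
Now every bundle has a claimant, so the claims contain a cycle.
The earliest closed bundle on this cycle must be an envied one, so trading along the cycle removes some envy.

This argument replaces the three structural lemmas of the original proof:
that the maximal addable set is unique and computable (their Lemma~3.4);
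that an addable set exists when there is no envy cycle, which is shown through a second graph whose vertices are the envy edges (Lemma~3.5);
and that the maximal addable set shrinks while the envy edges stay the same (Lemma~3.10).
Our set of open bundles shrinks by construction, and the only combinatorial fact we need is that a map from a finite set to itself has a cycle.

\subsection{Related Work}
The closest work is that of \citet{Bei21}.
From it we keep the EF1 starting point, the step that divides a prefix of the cake perfectly among several bundles, the trades along cycles, and the count of envy relations as a measure of progress.
Our contribution is the closing rule that schedules these operations, and the analysis it permits.
The original algorithm was adapted to undesirable cake by \citet{Bhaskar21} and used as a subroutine by \citet{Bu24}; see \citet{Liu24} for a survey.

Giving resources to unenvied agents and trading along cycles goes back to \citet{Lipton04} for indivisible goods, and \citet{Klijn00} combined permutations with side payments for objects and money.
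Our claims resemble the predecessor labels of the Hungarian method~\citep{Kuhn55} and the ties that certify trims in cake cutting~\citep{Aziz26}.
Following a bundle as it changes hands is also a familiar device; see, e.g., \citet{Dupre26}.

A different existence proof is due to \citet{Aziz25}, whose result also covers chores.
For goods it combines iterated maximum-weight matchings~\citep{Brustle20}, the theory of envy-freeable allocations~\citep{Halpern19}, and a simulation of money by cake~\citep{Stromquist85}.
Agents who do not value the cake are treated separately.
That proof divides the cake exactly in ratios that depend on the valuations, rather than into equal parts, and does not give the oracle and query bounds.
For homogeneous divisible goods, \citet{Li24} obtain results on EFM by discretizing and passing to a limit, a method that does not give these bounds either.
The only outside result we use is the existence of perfect allocations, which the oracle in the theorem already presupposes.

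\section{Preliminaries}
There is a set $N=\{1,\dots,n\}$ of agents, a set $M$ of $m$ indivisible goods, and a cake $C=[0,1)$.
A \emph{piece} of cake is a finite union of intervals.
Single points have no value, so we take all intervals to be half-open.
Agent $i$ has a value $u_i(g)\ge 0$ for each $g\in M$ and an integrable density $f_i\ge 0$ on the cake.
She values a \emph{bundle} made of goods $M'$ and a piece $P$ at
\[
u_i(M'\cup P)=\sum_{g\in M'}u_i(g)+\int_P f_i .
\]
An \emph{allocation} $(A_1,\dots,A_n)$ partitions the resources into bundles, and the \emph{utility} of agent $i$ is $u_i(A_i)$.
She \emph{envies} a bundle $B$ if $u_i(B)>u_i(A_i)$.

\begin{definition}[EF1]
An allocation of $M$ is \emph{EF1} if, whenever an agent $i$ envies $A_j$, some good $g\in A_j$ satisfies $u_i(A_i)\ge u_i(A_j\setminus\{g\})$.
\end{definition}

\begin{definition}[EFM]
An allocation of $M\cup C$ is \emph{EFM} if, whenever an agent $i$ envies $A_j$, the bundle $A_j$ contains no cake and some good $g\in A_j$ satisfies $u_i(A_i)\ge u_i(A_j\setminus\{g\})$.
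\end{definition}

This is the strong form of EFM~\citep[Definition~2.3]{Bei21}: an envied bundle may not even contain cake that the envious agent finds worthless.

The round-robin procedure gives an EF1 allocation~\citep{Caragiannis19}.
The agents take turns in a fixed cyclic order, each picking her favorite remaining good.
Agent $i$ likes her $t$-th pick at least as much as the $(t+1)$-st pick of any agent $j$, so she does not envy $A_j$ without its first good.
By sorting each agent's values, the procedure can be run in time $O(mn\log m)$.

The cake is accessed through the two Robertson-Webb (RW) queries.
An \emph{evaluation} query returns $u_i([x,y))$.
A \emph{cut} query, given $x$ and $0\le\beta\le u_i([x,1))$, returns some $y\ge x$ with $u_i([x,y))=\beta$.
Queries, oracle calls and arithmetic operations each count as one step.

\section{EFM: Existence}\label{sec:existence}
We begin with the oracle, some terminology, and the operation that hands out cake.

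\paragraph{Perfect Allocation}
A partition of an interval $P$ into pieces $P_1,\dots,P_k$ is \emph{perfect} if $u_i(P_j)=u_i(P)/k$ for all $i\in N$ and $1\le j\le k$.
By a theorem of \citet{Alon87}, one exists for every $P$ and every $k\ge1$.
As in \citet{Bei21}, the oracle $\perfect(P,k,N)$ returns such a partition.

\paragraph{Boxes and Envy Pairs}
We keep the bundles in $n$ \emph{boxes}, one held by each agent.
A box keeps its identity when it receives cake or changes hands.
We write $A_i$ for the box that agent $i$ currently holds, and $u_i(B)$ for her value of the current contents of box $B$.
The current set of \emph{envy pairs} is
\[
E=\{(i,B): u_i(B)>u_i(A_i)\},
\]
and a box is \emph{envied} if it occurs in an envy pair.
From now on $C=[a,1)$ denotes the cake that is still unallocated.

\paragraph{Pouring}
Let $S$ be a set of $k\ge1$ unenvied boxes.
Call agent $i$ an \emph{outsider} if $A_i\notin S$, and in that case let
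\[
\delta_i=u_i(A_i)-\max_{B\in S}u_i(B)\ \ge\ 0 .
\]
The operation $\pour(S)$ has two steps.
\begin{enumerate}
\item Each outsider $i$ with $u_i(C)>k\delta_i$ marks a point $x_i$ with $u_i([a,x_i))=k\delta_i$.
Let $P$ be the part of $C$ to the left of the leftmost mark, or $P=C$ if there is no mark.
\item Remove $P$ from $C$, and add one piece of $\perfect(P,k,N)$ to each box in $S$.
\end{enumerate}
The interval $P$ is allowed to be empty.

\begin{lemma}\label{lem:pour}
$\pour(S)$ lowers no utility and creates no envy pair.
If cake remains afterwards, then $u_i(B)=u_i(A_i)$ for some outsider $i$ and some $B\in S$.
\end{lemma}
\begin{proof}
For each agent $i$, every box in $S$ gains $u_i(P)/k$ and the other boxes do not change.
So no utility falls.
If $A_i\in S$, no box gains more than her own, and she acquires no new envy.
If $i$ is an outsider, then $u_i(P)/k\le\delta_i$ by the choice of $P$, so she still envies no box in $S$; her other comparisons are unchanged.
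If cake remains, there was a mark.
The outsider who made the leftmost mark has $u_i(P)/k=\delta_i$, so she now values her favorite box in $S$ exactly as much as her own.
\end{proof}

\subsection{The Algorithm}
Algorithm~\ref{alg:efm} proceeds in \emph{rounds}, the iterations of its outer loop.
Within a round, the boxes in $S$ are \emph{open} and the others are \emph{closed}.
The agent $c(B)$ is the \emph{claimant} of box $B$.
Claims are made afresh in each round, and no box changes hands before Step~\ref{step:trade}.

\begin{algorithm}[ht]
\caption{EFM by Pouring and Claiming}
\label{alg:efm}
\begin{algorithmic}[1]
\REQUIRE Agents $N$, goods $M$, cake $C$.
\STATE Give each agent a box containing her bundle in an EF1 allocation of $M$. \label{step:init}
\LOOP
  \STATE $E_0\leftarrow E$, and $S\leftarrow$ the set of unenvied boxes. \label{step:start}
  \WHILE{$S\neq\emptyset$}
    \STATE $\pour(S)$.
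    \STATE \textbf{if} $C=\emptyset$ \textbf{then return} $(A_1,\dots,A_n)$.
    \STATE Choose an agent $i$ with $A_i\notin S$ and a box $B\in S$ with $u_i(B)=u_i(A_i)$. \label{step:choose}
    \STATE $c(B)\leftarrow i$, and $S\leftarrow S\setminus\{B\}$. \label{step:close}
  \ENDWHILE
  \IF{$E=E_0$}
    \STATE For each envied box $B$, let $c(B)$ be an agent who envies it. \label{step:envier}
    \STATE Find a cycle of the map $B\mapsto A_{c(B)}$, and hand each box $B$ on it to $c(B)$. \label{step:trade}
  \ENDIF
\ENDLOOP
\end{algorithmic}
\end{algorithm}

The inner loop is well defined by Lemma~\ref{lem:pour}: the open boxes remain unenvied after each pour, and the choice in Step~\ref{step:choose} is always possible.

\begin{example}
Agents $1,2,3$ hold boxes $X,Y,Z$, respectively, each containing one good.
Their values for $(X,Y,Z)$ are $(5,4,0)$, $(0,3,1)$ and $(9,0,2)$, and the cake is $7$ units of money.
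The only envy pair is $(3,X)$, so $X$ starts closed.
The first pour adds one unit to each of $Y$ and $Z$, and agent~$1$ claims $Y$.
The second adds two more units to $Z$, and agent~$2$ claims $Z$.
Agent~$3$ still envies $X$ and claims it.
The three agents trade, and no envy is left.
In the next round all boxes are open and share the last three units equally.
\end{example}

\subsection{Analysis}

\begin{theorem}\label{thm:main}
Every instance with additive valuations has an EFM allocation.
Algorithm~\ref{alg:efm} finds one in time $O(mn\log m+n^5)$, using at most $3n^4$ RW queries and at most $n^3$ calls to \perfect.
\end{theorem}

The proof uses two invariants, which hold from the end of Step~\ref{step:init} onwards.

\paragraph{Invariants}
\begin{enumerate}[label=\textbf{A\arabic*.},ref=A\arabic*]
\item No agent's utility ever falls. \label{inv:utility}
\item No envy pair is ever created. \label{inv:envy}
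\end{enumerate}
Lemma~\ref{lem:pour} gives both for pours.
The next lemma gives them for trades.

\begin{lemma}\label{lem:trade}
Step~\ref{step:trade} is well defined, lowers no utility, creates no envy pair, and destroys at least one envy pair.
\end{lemma}
\begin{proof}
Since $E=E_0$, the envied boxes are exactly those that were closed at the start of the round.
They receive claimants in Step~\ref{step:envier}, and every other box received one in Step~\ref{step:close}.
Thus $B\mapsto A_{c(B)}$ maps the set of all boxes to itself, and it has a cycle.
Each box on the cycle is claimed by the holder of the next one, so after the trade every agent again holds exactly one box.

Consider a box $B$ closed in Step~\ref{step:close}.
At that moment $A_{c(B)}$ was already closed, and $c(B)$ valued the two boxes equally.
Closed boxes receive no cake, so she still values them equally just before the trade.
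The claimant of an envied box strictly prefers it to her own.
Hence the trade lowers no utility, and as it changes the contents of no box, it creates no envy pair.

Finally, every box closed in Step~\ref{step:close} is mapped to a box closed strictly earlier, so the cycle cannot consist of such boxes alone.
It therefore contains an envied box $B$, and the trade destroys the envy pair $(c(B),B)$.
\end{proof}

\paragraph{Correctness}
\begin{lemma}\label{lem:correct}
The output of Algorithm~\ref{alg:efm} is an EFM allocation.
\end{lemma}
\begin{proof}
The goods are placed in Step~\ref{step:init}, and the algorithm returns only when no cake is left.
Suppose that agent $i$ envies box $B$ at the end.
By~\ref{inv:envy} she has envied $B$ ever since Step~\ref{step:init}.
Cake goes only into unenvied boxes, so $B$ contains just its initial goods.
By EF1, there is a good $g\in B$ such that $u_i(B\setminus\{g\})$ is at most her initial utility, and by~\ref{inv:utility} this is at most her final utility.
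\end{proof}

\paragraph{Termination and Time Complexity}
\begin{lemma}\label{lem:time}
Algorithm~\ref{alg:efm} terminates within the bounds of Theorem~\ref{thm:main}.
\end{lemma}
\begin{proof}
After each pour the algorithm returns or closes a box, so a round has at most $n$ pours.
Every round that does not return makes $E$ strictly smaller: after the inner loop $E\subseteq E_0$ by~\ref{inv:envy}, and if $E=E_0$ then Lemma~\ref{lem:trade} applies.
Initially $|E|\le n(n-1)$.
So there are at most $n(n-1)+1\le n^2$ rounds and at most $n^3$ pours.

We store the $n\times n$ table of values $u_i(B)$.
A pour makes one oracle call and asks each agent at most three queries, for $u_i(C)$, $x_i$ and $u_i(P)$.
The table is then updated by adding $u_i(P)/|S|$ to the entries of the open boxes.
No other step makes queries.
Given the table, each pour and each other step in a round takes $O(n^2)$ time; the cycle is found by iterating the map until a box repeats.
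Round-robin and the initial table take $O(mn\log m+n^2)$ time, so the total is $O(mn\log m+n^5)$.
\end{proof}

Lemmas~\ref{lem:correct} and~\ref{lem:time}, together with the existence of perfect allocations, prove Theorem~\ref{thm:main}.

\section{Conclusion and Future Work}
Closing the bundles one at a time, and recording who caused each to close, is enough to prove that EFM allocations exist and to find one within the bounds of \citet{Bei21}.
The proof uses EF1 only in the last sentence of Lemma~\ref{lem:correct}.
So, as with the original algorithm, an initial allocation that is envy-free up to \emph{any} good leads to the corresponding stronger form of EFM.

Our algorithm still relies on the perfect allocation oracle, although only through Lemma~\ref{lem:pour}.
Bei et al.\ asked whether a bounded number of RW queries alone can produce an EFM allocation, and we do not settle that question.
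The recent polynomial-query protocol for envy-free cake cutting~\citep{Aziz26} makes it natural to ask whether even polynomially many suffice.

\end{document}
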